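# Strict and Gray models for cartesian 2-fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which cartesian 2-fibrations over a 2-category $\mathcal C$ are modelled by strict 2-functors into $\mathbf{2Cat}$. The Grothendieck construction on strict 2-functors is always fully faithful on underlying $(\infty,1)$-categories, and its image consists of the 2-fibrations with trivial holonomy. It is an equivalence if and only if certain iterated comma categories of $\mathcal C$ have simply connected components. This fails for a base with three objects, so a recent theorem asserting an equivalence for every base needs a hypothesis. With Gray-functors in place of strict 2-functors we obtain an equivalence for every base, and we realize it by explicit Quillen equivalences.

## 1. Introduction

The Grothendieck construction identifies fibrations over a category with pseudofunctors into $\mathrm{Cat}$. By a theorem of Giraud [Gir71], every fibration is equivalent to a split one, so strict functors suffice up to equivalence. Moser and Sarazola [MS24] expressed this as a Quillen equivalence, using marked categories.

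Over a 2-category $\mathcal C$, Buckley [Buc14] showed that split 2-fibrations correspond to strict 2-functors $\mathcal C^{\mathrm{coop}}\to\mathbf{2Cat}$, and general ones to trihomomorphisms. Recently, Bardomiano Martinez, Nickel, Sarazola, Teixeira, Toro Oquendo and Verdugo constructed a model category $2\mathrm{Cat}^+_{/\mathcal C}$ of marked 2-categories whose fibrant objects are the 2-fibrations [BNSTTV, Theorem 1]. Their main comparison [BNSTTV, Theorem 2] states that the marked Grothendieck construction

$$\textstyle\int^+\colon \mathrm{Str}_{\mathcal C}:=2\mathrm{Fun}[\mathcal C^{\mathrm{coop}},\mathbf{2Cat}]\longrightarrow 2\mathrm{Cat}^+_{/\mathcal C}$$

is an equivalence of underlying $(\infty,1)$-categories for every $\mathcal C$.

In this generality the statement is false. Example 4.5 gives a finite 2-fibration that is not weakly equivalent to the Grothendieck construction of any strict 2-functor. The purpose of this paper is to prove the sharp form of the comparison.

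We first show that one relaxation is enough for every base. Let $\mathrm{Gr}_{\mathcal C}$ be the category of Gray-functors $\mathcal C^{\mathrm{coop}}\to\mathrm{Gray}$, with its projective model structure. Such a functor preserves all composites strictly, but a 2-cell may act by a pseudonatural transformation. The morphisms of $\mathrm{Gr}_{\mathcal C}$ are strict, and $\mathrm{Str}_{\mathcal C}$ is a full subcategory.

**Theorem 1.** *For every small 2-category $\mathcal C$, the functor $\int^+\colon\mathrm{Gr}_{\mathcal C}\to2\mathrm{Cat}^+_{/\mathcal C}$ induces an equivalence of underlying $(\infty,1)$-categories.*

The obstruction to going further comes from zigzags of 1-cells in $\mathcal C$, which we call *fences*. Each fence has an associated iterated comma category (Definition 4.1). Its loops act on 1-cells of any 2-fibration by invertible 2-cells, and we call this action *holonomy*.

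**Theorem 2.** *For every small 2-category $\mathcal C$, the functor $\int^+\colon\mathrm{Str}_{\mathcal C}\to2\mathrm{Cat}^+_{/\mathcal C}$ induces a fully faithful functor of underlying $(\infty,1)$-categories, which has a left adjoint. A 2-fibration lies in its essential image if and only if it has trivial holonomy. Moreover, the following are equivalent:*

1. *$\int^+$ is an equivalence of underlying $(\infty,1)$-categories;*
2. *$\int^+$ is essentially surjective on homotopy categories;*
3. *every connected component of every fence category of $\mathcal C$ is simply connected.*

Condition (3) holds for 1-categories, for 2-groupoids, and for 2-categories with right liftings. For a $(2,1)$-category it says that every 1-cell is faithful. It fails for the 2-categories of finite groupoids, finite categories and finite posets (Corollary 5.4).

It is observed in [BNSTTV] that $\int^+$ is not a right adjoint. We show that in general no right Quillen functor models it (Proposition 6.2). Its inverse, however, can be modelled by one.

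**Theorem 3.** *For every small 2-category $\mathcal C$ there are a Gray-category $\widetilde{\mathcal C}$, a Gray-functor $\rho\colon\widetilde{\mathcal C}\to\mathcal C^{\mathrm{co}}$ which is the identity on objects and locally a trivial fibration, and right Quillen equivalences*

$$2\mathrm{Cat}^+_{/\mathcal C}\xrightarrow{\ \widetilde\Gamma\ }\mathrm{Gray}[\widetilde{\mathcal C}^{\mathrm{op}}]\xleftarrow{\ \rho^*\ }\mathrm{Gr}_{\mathcal C},$$

*together with a natural weak equivalence $\rho^*\Rightarrow\widetilde\Gamma\int^+$. The inclusion $\mathrm{Str}_{\mathcal C}\to\mathrm{Gr}_{\mathcal C}$ is a right Quillen equivalence exactly when condition (3) holds. If $\mathcal C$ is a 1-category, one can take $\widetilde{\mathcal C}=\mathcal C$, which gives a single right Quillen equivalence $2\mathrm{Cat}^+_{/\mathcal C}\to\mathrm{Str}_{\mathcal C}$.*

The closest precedents for Theorem 1 are Buckley's triequivalence and Buhné's theorem that a locally strict trihomomorphism from a small Gray-category to a cocomplete one is biequivalent to a Gray-functor [Buh14]. The latter rests on Gurski's coherence theorem [Gur13]. Our proof uses neither result. It adapts the right splitting of Giraud and Bénabou (see [Str18]), together with Lack's left properness theorem, which plays a related role in [BNSTTV]. The functor $\widetilde\Gamma$ follows the familiar pattern of presenting an enriched model category by presheaves [GM20].

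We have not treated the comparison with $(\infty,2)$-categorical straightening [AS26]. We also do not know whether, for general $\mathcal C$, the two Quillen equivalences of Theorem 3 can be replaced by one.

## 2. Preliminaries

In this section we fix notation and collect the facts we need about 2-categories, 2-fibrations and Gray-functors.

### 2.1. Notation and terminology

Throughout, $\mathcal C$ is a small 2-category. Juxtaposition denotes composition of 1-cells and whiskering, and $\beta.\alpha$ denotes the vertical composite in which $\alpha$ comes first. A cell over $\mathcal C$ is *vertical* if it lies over an identity. A *surjective equivalence* is an equivalence of categories that is surjective on objects. We write $\Pi Z$ for the fundamental groupoid of a category $Z$.

The 2-category $[\mathcal A,\mathcal B]$ consists of 2-functors, pseudonatural transformations and modifications. The naturality cell of $\theta\colon s\Rightarrow t$ at $m\colon h\to h'$ is oriented as $\theta_m\colon(tm)\theta_h\Rightarrow\theta_{h'}(sm)$.

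### 2.2. The canonical model structure on $2\mathrm{Cat}$

We use the following facts from [Lac02, Lac04]; see also [Gur13] for the Gray tensor product and strictification.

- The category $2\mathrm{Cat}$ has a left proper combinatorial model structure in which every object is fibrant. Its weak equivalences are the biequivalences, which are stable under coproducts and filtered colimits.
- The trivial fibrations are the 2-functors that are surjective on objects and locally surjective equivalences. The cofibrations are generated by $\emptyset\to[0]$, by $[0]\sqcup[0]\to[1]$, and by two 2-functors that are bijective on objects and 1-cells.
- The model structure is monoidal for the Gray tensor product $\otimes$, whose internal hom is $[-,-]$. The map $\mathcal A\otimes\mathcal B\to\mathcal A\times\mathcal B$ is a trivial fibration, so $\otimes$ preserves biequivalences.
- There is a natural trivial fibration $\mathrm{st}\,\mathcal A\to\mathcal A$ with cofibrant domain, whose 1-cells are strings of composable 1-cells. Pseudofunctors $\mathcal A\to\mathcal B$ naturally extend to 2-functors $\mathrm{st}\,\mathcal A\to\mathcal B$.

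### 2.3. Cartesian 2-fibrations

Let $P\colon\mathcal P\to\mathcal C$ be locally a Grothendieck fibration. A 2-cell is *cartesian* if it is cartesian in its hom-category. A 1-cell $e\colon y\to x$ is *cartesian* if

$$\mathcal P(z,y)\to\mathcal P(z,x)\times_{\mathcal C(Pz,Px)}\mathcal C(Pz,Py)\tag{2.1}$$

is an equivalence for all $z$. We call $P$ a *2-fibration* if cartesian 2-cells are stable under whiskering on both sides and every 1-cell $c\to Px$ has a cartesian lift ending at $x$. By [Buc14, Proposition 3.1.2], this is the notion used in [BNSTTV].

We use freely the elementary properties from [Buc14, §3.1]. Cartesian 1-cells are stable under composition and isomorphism. If $e$ and $en$ are cartesian, so is $n$. The equivalences are the cartesian 1-cells over equivalences.

Let $\mathrm{Fib}_{\mathcal C}$ be the category of 2-fibrations and *cartesian* 2-functors, that is, 2-functors over $\mathcal C$ preserving cartesian cells. Its weak equivalences are the biequivalences.

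The category $2\mathrm{Cat}^+_{/\mathcal C}$ consists of 2-categories over $\mathcal C$ with marked 1-cells and 2-cells. The marked 1-cells contain the identities and are closed under composition. The marked 2-cells contain the invertible ones and are closed under vertical composition.

**Theorem 2.1** ([BNSTTV, Theorem 1]). *There is a combinatorial model structure on $2\mathrm{Cat}^+_{/\mathcal C}$ whose cofibrations are the underlying cofibrations, and whose fibrant objects are the 2-fibrations marked by their cartesian cells. Weak equivalences and fibrations between fibrant objects are detected in $2\mathrm{Cat}$.*

Thus $\mathrm{Fib}_{\mathcal C}$ is the subcategory of fibrant objects, and has the same underlying $(\infty,1)$-category. This is the only use of Theorem 2.1 before Section 6.

A *factorization* of $g\colon z\to x$ through a cartesian 1-cell $e\colon y\to x$ is a pair $(n,\phi)$, where $n\colon z\to y$ and $\phi\colon en\Rightarrow g$ is cartesian.

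**Lemma 2.2.** *Let $e$ be a cartesian 1-cell in a 2-fibration.*

(a) *Every pair $(h,\ \varphi\colon(Pe)h\Rightarrow Pg)$ is the image of a factorization of $g$.*

(b) *Let $(n,\phi)$ and $(n',\phi')$ be factorizations of $g$ and $g'$. Suppose that $\sigma\colon g\Rightarrow g'$ and $\alpha\colon Pn\Rightarrow Pn'$ satisfy $P\phi'.((Pe)\alpha)=P\sigma.P\phi$. Then there is a unique $\nu\colon n\Rightarrow n'$ over $\alpha$ with $\phi'.(e\nu)=\sigma.\phi$. If $\sigma$ is cartesian, so is $\nu$.*

*Proof.* The functor (2.1) is an equivalence between fibrations over $\mathcal C(Pz,Py)$. Hence it is a fibrewise equivalence and reflects cartesian arrows. For (a), lift $\varphi$ to a cartesian 2-cell, and write its source as $en$ up to vertical isomorphism. For (b), factor $\sigma.\phi$ through $\phi'$ over $(Pe)\alpha$, and use that (2.1) is fully faithful. If $\sigma$ is cartesian, then $e\nu$ is cartesian by cancellation, and hence so is $\nu$. ∎

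**Lemma 2.3.**

(a) *If $\mathcal P\to\mathcal Q$ is a trivial fibration over $\mathcal C$, then $\mathcal P$ is a 2-fibration if and only if $\mathcal Q$ is. In that case the map preserves and reflects cartesian cells.*

(b) *The source and target of a weak equivalence in $\mathrm{Fib}_{\mathcal C}$ are joined by a span of trivial fibrations in $\mathrm{Fib}_{\mathcal C}$.*

(c) *A cartesian 2-functor is a biequivalence if and only if it is one on every fibre.*

Parts (a) and (c) are variants of results in [BNSTTV, §§2–3].

*Proof.* (a) Locally the map is a surjective equivalence over the hom-categories of $\mathcal C$. So it preserves and reflects cartesian 2-cells, the local fibration property and condition (2.1). The other axioms transfer because all cells of $\mathcal Q$ lift.

(b) A 2-fibration is a fibration in $2\mathrm{Cat}$, since equivalences and invertible 2-cells have cartesian lifts. Apply Brown's factorization lemma in $2\mathrm{Cat}_{/\mathcal C}$, and then (a).

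(c) Necessity follows from Ken Brown's lemma, applied to pullback along $\{c\}\to\mathcal C$. Conversely, a fibrewise biequivalence is essentially surjective, and its hom-functors are cartesian functors between fibrations. The fibre of $\mathcal P(z,x)$ over $f$ is equivalent to $\mathcal P_{Pz}(z,y)$, where $y\to x$ is a cartesian lift of $f$. Hence the hom-functors are fibrewise equivalences, and so are equivalences. ∎

### 2.4. Gray-functors

For a small Gray-category $\mathcal D$, let $\mathrm{Gray}[\mathcal D]$ be the category of Gray-functors $\mathcal D\to\mathrm{Gray}$ and Gray-natural transformations. It is locally presentable, with levelwise limits and colimits.

Every object $F$ is levelwise fibrant and has the path object $[E_{\mathrm{adj}},F]$, where $E_{\mathrm{adj}}$ is the walking adjoint equivalence. Quillen's path object argument [SS00, §2] therefore gives a projective model structure, with levelwise weak equivalences and fibrations. Its generating cofibrations are the maps $\mathcal D(c,-)\otimes i$, for $i$ a generating cofibration of $2\mathrm{Cat}$.

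An object $F$ of $\mathrm{Gr}_{\mathcal C}=\mathrm{Gray}[\mathcal C^{\mathrm{coop}}]$ consists of 2-categories $Fc$, 2-functors $f^*\colon Fd\to Fc$ for $f\colon c\to d$, and pseudonatural transformations $\alpha^*\colon f'^*\Rightarrow f^*$ for $\alpha\colon f\Rightarrow f'$. These preserve identities and satisfy

$$(gf)^*=f^*g^*,\qquad(\beta.\alpha)^*=\alpha^*\circ\beta^*,\qquad(h\alpha g)^*=g^*\alpha^*h^*,\qquad\alpha^*_{\beta^*_z}=1.\tag{2.2}$$

The last equation concerns horizontally composable 2-cells, and says that interchangers are preserved.

The strict 2-functors are those for which every naturality cell $\alpha^*_v$ is an identity. They are closed under limits, filtered colimits and $[E_{\mathrm{adj}},-]$. So $\mathrm{Str}_{\mathcal C}$ is reflective, it has a projective model structure by the same argument, and its inclusion is right Quillen. We write $F\mapsto F^{\mathrm s}$ for the reflection.

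## 3. The Grothendieck construction for Gray-functors

The goal of this section is to prove Theorem 1. The homotopy inverse sends a 2-fibration to its strict sections over the slices of $\mathcal C$. There may be too few of these, so we also show how to adjoin them without changing the homotopy type.

### 3.1. The construction

The following is a special case of [Buc14, Construction 3.3.3].

**Construction 3.1.** For $F\in\mathrm{Gr}_{\mathcal C}$, the 2-category $\int F$ has

- objects $(c,x)$, with $x\in Fc$;
- 1-cells $(f,u)\colon(c,x)\to(d,y)$, with $u\colon x\to f^*y$;
- 2-cells $(\alpha,\theta)\colon(f,u)\Rightarrow(f',u')$, with $\theta\colon u\Rightarrow\alpha^*_yu'$.

Composition and whiskering are given by

$$\begin{aligned}(g,v)(f,u)&=(gf,(f^*v)u),&(\alpha',\theta').(\alpha,\theta)&=(\alpha'.\alpha,(\alpha^*_y\theta').\theta),\\(\alpha,\theta)(e,r)&=(\alpha e,(e^*\theta)r),&(g,v)(\alpha,\theta)&=\big(g\alpha,(\alpha^*_vu').((f^*v)\theta)\big).\end{aligned}$$

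This is a strict 2-category. The interchange law follows from pseudonaturality of $\alpha^*$ and the last equation of (2.2).

Locally, $\int F\to\mathcal C$ is the ordinary Grothendieck construction of $f\mapsto Fc(x,f^*y)$. So $(\alpha,\theta)$ is cartesian exactly when $\theta$ is invertible, a condition stable under whiskering. For the 1-cell $(f,1)$, the functor (2.1) is an isomorphism. Hence $\int F$ is a 2-fibration with fibres $Fc$, and $(f,u)=(f,1)(1,u)$ is cartesian exactly when $u$ is an equivalence.

Marking the cartesian cells gives $\int^+F$, which for strict $F$ is the construction of [BNSTTV]. By Lemma 2.3(c), $\int$ preserves and reflects weak equivalences.

### 3.2. The homotopy inverse

For marked 2-categories $\mathcal X,\mathcal P$ over $\mathcal C$, let $\mathcal K(\mathcal X,\mathcal P)\subseteq[\mathcal X,\mathcal P]$ consist of the marked 2-functors over $\mathcal C$, the pseudonatural transformations with vertical components and naturality cells, and the vertical modifications. This makes $2\mathrm{Cat}^+_{/\mathcal C}$ a Gray-category $\mathcal K$. We always give 2-fibrations their cartesian marking.

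Let $\mathcal Y_c$ be the Grothendieck construction of the representable $b\mapsto\mathcal C(b,c)^{\mathrm{op}}$. Its objects are the 1-cells $h\colon b\to c$. Its 1-cells $h\to h'$ are pairs $(g,\varphi\colon h'g\Rightarrow h)$. Its 2-cells $(g,\varphi)\Rightarrow(g_1,\varphi_1)$ are the $\alpha\colon g\Rightarrow g_1$ with $\varphi=\varphi_1.(h'\alpha)$.

Write $\iota$ for the object $1_c$. Both $\mathcal Y=\mathcal Y_c$ and $\mathcal Y=\mathrm{st}\,\mathcal Y_c$ have the following property.

> Every 2-cell is cartesian, and each category $\mathcal Y(h,\iota)$ has a terminal object $\epsilon_h$ which is a cartesian 1-cell, with $\epsilon_\iota=1$.

In $\mathcal Y_c$ we take $\epsilon_h=(h,1)$. For $m\colon h\to h'$, let $\epsilon_m\colon\epsilon_{h'}m\Rightarrow\epsilon_h$ be the unique 2-cell. Terminality gives

$$\epsilon_{1_h}=1,\qquad\epsilon_{m'm}=\epsilon_m.(\epsilon_{m'}m),\qquad\epsilon_{m_1}.(\epsilon_{h'}\alpha)=\epsilon_m\quad\text{for }\alpha\colon m\Rightarrow m_1.\tag{3.1}$$

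Postcomposition gives 2-functors $f_!\colon\mathcal Y_c\to\mathcal Y_d$. A 2-cell $\alpha\colon f\Rightarrow f'$ gives a 2-natural transformation $\alpha_!\colon f'_!\Rightarrow f_!$ with components $(1,\alpha h)$. These form a Gray-functor $\mathcal C^{\mathrm{co}}\to\mathcal K$.

**Construction 3.2.** Define $\Gamma\colon\mathrm{Fib}_{\mathcal C}\to\mathrm{Gr}_{\mathcal C}$ by $\Gamma\mathcal P(c)=\mathcal K(\mathcal Y_c,\mathcal P)$. Explicitly, $f^*s=sf_!$ and $\alpha^*_s=s\alpha_!$, and $\alpha^*_\theta$ has components $(\theta_{(1,\alpha h)})^{-1}$.

**Lemma 3.3.** *Let $\mathcal Y$ be $\mathcal Y_c$ or $\mathrm{st}\,\mathcal Y_c$, and let $\mathcal P$ be a 2-fibration. Evaluation at $\iota$ gives a 2-functor $\mathrm{ev}\colon\mathcal K(\mathcal Y,\mathcal P)\to\mathcal P_c$ which is locally an equivalence.*

*Proof.* Fix objects $s,t$ and a vertical 1-cell $r\colon s\iota\to t\iota$. By Lemma 2.2(a), choose vertical 1-cells $\theta_h\colon sh\to th$ and vertical isomorphisms $\lambda_h\colon(t\epsilon_h)\theta_h\Rightarrow r(s\epsilon_h)$, with $\theta_\iota=r$ and $\lambda_\iota=1$. For $m\colon h\to h'$, put

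$$e=t\epsilon_{h'},\qquad A_m=\lambda_h.((t\epsilon_m)\theta_h),\qquad B_m=(r(s\epsilon_m)).(\lambda_{h'}(sm)).$$

Then $((tm)\theta_h,A_m)$ and $(\theta_{h'}(sm),B_m)$ are factorizations of $r(s\epsilon_h)$ through $e$, with the same image in $\mathcal C$. So there is a unique vertical 2-cell $\theta_m$, necessarily invertible, with

$$B_m.(e\theta_m)=A_m.\tag{3.2}$$

The first identity in (3.1) gives $\theta_{1_h}=1$. The second, together with interchange, shows that $(\theta_{m'}(sm)).((tm')\theta_m)$ satisfies (3.2) for $m'm$. The third shows that $\theta_{m_1}.((t\alpha)\theta_h)$ and $(\theta_{h'}(s\alpha)).\theta_m$ both solve $B_{m_1}.(e\nu)=A_m$ over the image of $\alpha$. By uniqueness in Lemma 2.2(b), $\theta$ is pseudonatural. Thus $\mathrm{ev}$ is locally surjective on objects.

Conversely, every 1-cell $\theta\colon s\to t$ satisfies (3.2) with $r=\theta_\iota$ and $\lambda_h=\theta_{\epsilon_h}$, by naturality at the 2-cell $\epsilon_m$. Take a second one, $\theta'$, and a vertical 2-cell $\xi\colon\theta_\iota\Rightarrow\theta'_\iota$. A modification $\Xi$ extending $\xi$ must satisfy

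$$\lambda'_h.((t\epsilon_h)\Xi_h)=(\xi(s\epsilon_h)).\lambda_h,$$

and this equation has a unique vertical solution $\Xi_h$. The 2-cells $\theta'_m.((tm)\Xi_h)$ and $(\Xi_{h'}(sm)).\theta_m$ are both vertical solutions of $B'_m.(e\nu)=(\xi(s\epsilon_h)).A_m$. Hence they agree, and $\Xi$ is a modification. ∎

We say that $\mathcal P$ has *enough sections* if $\mathrm{ev}\colon\Gamma\mathcal P(c)\to\mathcal P_c$ is a biequivalence for every $c$. By Lemma 3.3, this only requires essential surjectivity.

**Proposition 3.4.** *There are functorial trivial fibrations $\mathcal P\leftarrow\mathcal P'\to\mathcal P''$ in $\mathrm{Fib}_{\mathcal C}$ such that $\mathcal P''$ has enough sections. If $\mathcal P$ has enough sections, then so does $\mathcal P'$.*

*Proof.* For $x\in\mathcal P$, define a 2-category $\mathcal R_x$ as follows. Its objects are the cartesian 1-cells $e\colon z\to x$. Its 1-cells $e\to e'$ are the factorizations $(n,\phi)$ of $e$ through $e'$. Its 2-cells are the $\nu\colon n\Rightarrow n'$ with $\phi'.(e'\nu)=\phi$.

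By Lemma 2.2, the evident map $\mathcal R_x\to\mathcal Y_{Px}$ is a trivial fibration. The projection $\mathcal R_x\to\mathcal P$ is cartesian. Indeed, every $\nu$ is cartesian in $\mathcal P$. If $P\phi$ is invertible, then so is $\phi$, and hence $n$ is cartesian.

Let $s$ range over all cartesian 2-functors $\mathcal Y_{c(s)}\to\mathcal P$, and form the trivial fibration

$$\mathcal R=\coprod_x\mathcal R_x\sqcup\coprod_s\mathcal Y_{c(s)}\longrightarrow\mathcal S=\coprod_x\mathcal Y_{Px}\sqcup\coprod_s\mathcal Y_{c(s)}.$$

Factor the canonical map $\mathcal R\to\mathcal P$ functorially as a cofibration $\mathcal R\to\mathcal P'$ followed by a trivial fibration. Put $\mathcal P''=\mathcal P'\sqcup_{\mathcal R}\mathcal S$.

The map $\mathcal P'\to\mathcal P''$ is surjective on objects, and is a biequivalence by left properness. Every 1-cell of $\mathcal P''$ is a composite of images of 1-cells of $\mathcal P'$. Cofibrations are injective on objects, so distinct objects of $\mathcal P'$ with the same image come from objects of $\mathcal R$ with the same image in $\mathcal S$. They are therefore joined by a 1-cell mapping to an identity. Hence $\mathcal P'\to\mathcal P''$ is full on 1-cells, and is a trivial fibration.

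By Lemma 2.3(a), $\mathcal P'$ and $\mathcal P''$ are 2-fibrations, the construction is functorial on $\mathrm{Fib}_{\mathcal C}$, and each map $\mathcal Y_{Px}\to\mathcal P''$ is cartesian. An object of $\mathcal P'$ over $x$ is vertically equivalent to the image of $1_x\in\mathcal R_x$. So $\mathcal P''$ has enough sections. The last claim holds because each $s$ lifts to $\mathcal P'$. ∎

### 3.3. The unit

**Proposition 3.5.** *There is a natural weak equivalence $\eta\colon F\to\Gamma\int F$, and $\int F$ has enough sections.*

*Proof.* For $x\in Fc$, define the cartesian 2-functor $\eta(x)\colon\mathcal Y_c\to\int F$ by

$$(h\colon b\to c)\mapsto(b,h^*x),\qquad(g,\varphi)\mapsto(g,\varphi^*_x),\qquad\alpha\mapsto(\alpha,1).$$

For a 1-cell $u$ of $Fc$, let $\eta(u)$ have components $(1,h^*u)$ and naturality cells $(1,(\varphi^*_u)^{-1})$. For a 2-cell $\sigma$, let $\eta(\sigma)$ have components $(1,h^*\sigma)$. The 2-functor, transformation and modification axioms follow from (2.2) and pseudonaturality of $\varphi^*$.

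We have $\eta(f^*-)=\eta(-)f_!$, since $h^*f^*=(fh)^*$. The transformations $\eta(\alpha^*_x)$ and $\eta(x)\alpha_!$ both have components $(1,(\alpha h)^*_x)$. Both have identity naturality cells, by the last equation of (2.2). The modifications $\eta(\alpha^*_u)$ and $\alpha^*_{\eta(u)}$ both have components $(1,(\alpha h)^*_u)$. Thus $\eta$ is Gray-natural.

Finally, $\mathrm{ev}\circ\eta_c=1_{Fc}$. By Lemma 3.3, both $\mathrm{ev}$ and $\eta_c$ are biequivalences. ∎

### 3.4. The counit

**Proposition 3.6.** *There is a natural cartesian 2-functor $\mathrm{st}\int\Gamma\mathcal P\to\mathcal P$. It is a biequivalence if $\mathcal P$ has enough sections.*

*Proof.* We construct a pseudofunctor $E\colon\int\Gamma\mathcal P\to\mathcal P$ over $\mathcal C$. Put $E(c,s)=s\iota$. For a 1-cell $(f,\theta\colon s\Rightarrow tf_!)$ and a 2-cell $(\alpha,\Xi)\colon(f,\theta)\Rightarrow(f',\theta')$, put

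$$E(f,\theta)=(t\epsilon_f)\theta_\iota,\qquad E(\alpha,\Xi)=\big((t\epsilon_{(1,\alpha)})\theta'_\iota\big).\big((t\epsilon_f)\Xi_\iota\big).$$

This is functorial on hom-categories by (3.1), and preserves identities. Given also $(g,\kappa\colon t\Rightarrow rg_!)$, the identity $\epsilon_{gf}=\epsilon_g(g_!\epsilon_f)$ gives a vertical isomorphism

$$(r\epsilon_g)\,\kappa_{\epsilon_f}\,\theta_\iota\colon\ E\big((g,\kappa)(f,\theta)\big)\Rightarrow E(g,\kappa)E(f,\theta).$$

We check the axioms for this constraint.

- Naturality in $(\alpha,\Xi)$ reduces, by interchange, to naturality of $\kappa$ at the 2-cell $\epsilon_{(1,\alpha)}$.
- Naturality in $(\beta,\Omega)\colon(g,\kappa)\Rightarrow(g',\kappa')$ follows from the modification axiom for $\Omega$ at $\epsilon_f$, and the identity $\epsilon_{(1,\beta)}(g'_!\epsilon_f)=\epsilon_{(1,\beta f)}$.
- For a third 1-cell $(l,\mu)$, both associativity composites are the pasting of $\mu_{g_!\epsilon_f}$, $\mu_{\epsilon_g}$ and $\kappa_{\epsilon_f}$. Here we use that $\mu$ respects the composite $\epsilon_{gf}=\epsilon_g(g_!\epsilon_f)$.
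- The constraint is an identity when either 1-cell is an identity.

The formulas show that $E$ is natural in $\mathcal P$, preserves cartesian cells and restricts to $\mathrm{ev}$ on fibres. Its constraints are vertical, so its extension to $\mathrm{st}\int\Gamma\mathcal P$ is a cartesian 2-functor over $\mathcal C$.

The inclusion of $\mathrm{st}(\Gamma\mathcal P(c))$ into the fibre of $\mathrm{st}\int\Gamma\mathcal P$ is a biequivalence, since both map by trivial fibrations to $\Gamma\mathcal P(c)$. The last claim now follows from Lemma 2.3(c). ∎

### 3.5. The equivalence

*Proof of Theorem 1.* Let $\mathrm{Fib}^e_{\mathcal C}$ be the full subcategory of 2-fibrations with enough sections. By Proposition 3.4, the functor $\mathcal P\mapsto\mathcal P''$ is inverse to the inclusion $\mathrm{Fib}^e_{\mathcal C}\to\mathrm{Fib}_{\mathcal C}$, up to natural zigzags of weak equivalences.

On $\mathrm{Fib}^e_{\mathcal C}$, the functor $\Gamma$ preserves weak equivalences, by Lemma 2.3(c) and naturality of $\mathrm{ev}$. The functor $\int$ lands in $\mathrm{Fib}^e_{\mathcal C}$, and we have natural weak equivalences

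$$\textstyle F\to\Gamma\int F,\qquad\int\Gamma\mathcal P\leftarrow\mathrm{st}\int\Gamma\mathcal P\to\mathcal P.$$

The middle term on the right has enough sections after applying the functor $(-)''$, so the second zigzag exhibits $\int\Gamma$ as the identity on the localization of $\mathrm{Fib}^e_{\mathcal C}$. Thus $\int$ and $\Gamma$ induce inverse equivalences of $(\infty,1)$-categories. ∎

## 4. Holonomy

We now introduce the invariant that distinguishes strict 2-functors among Gray-functors. This section uses only Section 2 and Construction 3.1.

### 4.1. Fences

**Definition 4.1.** A *fence* of length $n\ge0$ in $\mathcal C$ is a diagram

$$u_0\xleftarrow{a_1}v_1\xrightarrow{b_1}u_1\xleftarrow{a_2}\cdots\xleftarrow{a_n}v_n\xrightarrow{b_n}u_n$$

together with 1-cells $p\colon w\to u_0$ and $q\colon w\to u_n$. Its *fence category* $Z$ is defined as follows.

- An object consists of 1-cells $k_i\colon w\to v_i$ for $1\le i\le n$, and 2-cells $\varphi_i\colon a_{i+1}k_{i+1}\Rightarrow b_ik_i$ for $0\le i\le n$.
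- A morphism $(k,\varphi)\to(k',\varphi')$ consists of 2-cells $\gamma_i\colon k_i\Rightarrow k'_i$ for $1\le i\le n$, satisfying
$$(b_i\gamma_i).\varphi_i=\varphi'_i.(a_{i+1}\gamma_{i+1})\qquad(0\le i\le n).\tag{4.1}$$

Here $k_0=p$ and $k_{n+1}=q$, while $b_0$, $a_{n+1}$, $\gamma_0$ and $\gamma_{n+1}$ are identities.

For $n=0$, the category $Z$ is the discrete set of 2-cells $q\Rightarrow p$.

A *lift* of a fence to a 2-fibration $\mathcal P$ is a diagram of 1-cells

$$z\xrightarrow{\bar p}x_0\xleftarrow{\bar a_1}y_1\xrightarrow{\bar b_1}x_1\leftarrow\cdots\xrightarrow{\bar b_n}x_n$$

over $p,a_i,b_i$, in which each $\bar a_i$ is cartesian. We do not choose a lift of $q$.

Define a category $\bar Z$ by the same formulas in $\mathcal P$, with the following changes. The 2-cells $\bar\varphi_i$ must be cartesian. An object includes a choice of $\bar q\colon z\to x_n$ over $q$. A morphism includes a vertical 2-cell $\bar\gamma_{n+1}\colon\bar q\Rightarrow\bar q'$.

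Apply Lemma 2.2 successively to $\bar a_1,\dots,\bar a_n$ and $1_{x_n}$. It shows that $\bar Z\to Z$ is a surjective equivalence and that every $\bar\gamma_i$ is cartesian. In particular, $\bar\gamma_{n+1}$ is invertible.

**Definition 4.2.** The *holonomy* of the lift is the functor $\Pi\bar Z\to\mathcal P(z,x_n)$ given by $\bar q$ and $\bar\gamma_{n+1}$. We say that $\mathcal P$ has *trivial holonomy* if, for every lift of every fence, this functor identifies parallel arrows.

**Lemma 4.3.** *Having trivial holonomy is invariant under weak equivalence.*

*Proof.* By Lemma 2.3(b), it suffices to consider a trivial fibration $\mathcal P\to\mathcal Q$. It sends lifted fences to lifted fences, and every lifted fence in $\mathcal Q$ arises in this way. The induced functor between the two categories $\bar Z$ lies over $Z$, so it is an equivalence. It commutes with holonomy, and $\mathcal P\to\mathcal Q$ is locally faithful. ∎

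### 4.2. Holonomy of a Grothendieck construction

A *labelling* of a fence in $F\in\mathrm{Gr}_{\mathcal C}$ consists of objects $x_i\in Fu_i$ and 1-cells $g_i\colon a_i^*x_{i-1}\to b_i^*x_i$ in $Fv_i$. It determines the *standard lift* to $\int F$, given by $\bar p=(p,1)$, $\bar a_i=(a_i,1)$ and $\bar b_i=(b_i,g_i)$.

For an object of $Z$, put

$$r_1=\varphi_0^*,\qquad r_{i+1}=\varphi_i^*\,(k_i^*g_i)\,r_i,$$

where $\varphi_i^*$ denotes the component at $x_i$. For a morphism of $Z$, define $\theta_i\colon r_i\Rightarrow\gamma_i^*r'_i$ by

$$\theta_1=1,\qquad\theta_{i+1}=\varphi_i^*\Big(\big((\gamma_i^*)_{g_i}r_i'\big).\big((k_i^*g_i)\theta_i\big)\Big).$$

By Construction 3.1, the cells $\bar k_i=(k_i,r_i)$, $\bar\varphi_i=(\varphi_i,1)$ and $\bar\gamma_i=(\gamma_i,\theta_i)$ satisfy (4.1). They therefore define a section of $\bar Z\to Z$. Along this section, holonomy becomes the *transport functor*

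$$T\colon\Pi Z\to Fw(p^*x_0,q^*x_n),\qquad T(k,\varphi)=\varphi_n^*(k_n^*g_n)\cdots\varphi_1^*(k_1^*g_1)\varphi_0^*.\tag{4.2}$$

It sends a morphism $\gamma$ to $\theta_{n+1}$, the pasting of the naturality cells $(\gamma_i^*)_{g_i}$.

**Proposition 4.4.** *The 2-fibration $\int F$ has trivial holonomy if and only if every transport functor of $F$ identifies parallel arrows. This is always the case when $F$ is strict.*

*Proof.* Necessity is clear. Conversely, an arbitrary lift has the form $\bar p=(p,\hat p)$, $\bar a_i=(a_i,\hat a_i)$, $\bar b_i=(b_i,\hat b_i)$, where each $\hat a_i$ is an equivalence. Choose $g_i$ and isomorphisms $g_i\hat a_i\cong\hat b_i$.

Composing $\bar k_i$ with $(1,\hat a_i)$, and adjusting $\bar\varphi_i$ by these isomorphisms, gives a functor from $\bar Z$ to the corresponding category for the lift $\bar p,(a_i,1),(b_i,g_i)$. Precomposition with $(1,\hat p)$ gives a functor to the latter category from that of the standard lift. Both functors lie over $Z$, so both are equivalences. The first preserves holonomy, and the second whiskers it with $(1,\hat p)$. This proves sufficiency.

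If $F$ is strict, then $T$ sends every arrow to an identity. ∎

### 4.3. A 2-fibration with no strict model

**Example 4.5.** Let $\mathcal C$ have objects $0,1,2$ and nonidentity 1-cells $k\colon0\to1$, $a\colon1\to2$ and $ak$. Give it a single nonidentity 2-cell $\gamma\colon k\Rightarrow k$, with $\gamma.\gamma=1$. Necessarily $a\gamma=1$.

Let $\mathcal P$ have the same objects, and nonidentity 1-cells

$$\bar k\colon0\to1,\qquad t\colon1\to1,\qquad e,\,et\colon1\to2,\qquad e\bar k\colon0\to2,$$

with $t^2=1$ and $t\bar k=\bar k$. All its 2-cells are automorphisms, and the nontrivial automorphism groups are

$$\mathrm{Aut}(1_0)=\mathbb F_2,\qquad\mathrm{Aut}(\bar k)=\mathbb F_2^2,\qquad\mathrm{Aut}(e\bar k)=\mathbb F_2.$$

For $l\in\mathrm{Aut}(1_0)$ and $(i,j)\in\mathrm{Aut}(\bar k)$, define whiskering by

$$\bar k\,l=(0,l),\qquad(e\bar k)\,l=l,\qquad t(i,j)=(i,i+j),\qquad e(i,j)=j,\qquad(et)(i,j)=i+j.$$

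These homomorphisms are compatible with composition of 1-cells. Interchange holds because the groups are abelian.

Define $P\colon\mathcal P\to\mathcal C$ by $\bar k\mapsto k$, $t\mapsto1$, $e\mapsto a$ and $(i,j)\mapsto\gamma^i$. Locally $P$ is a fibration of groupoids, so every 2-cell is cartesian. For $\bar k$ and $e$, the functors (2.1) are isomorphisms. For instance, for $e$ and $z=0$ the functor is $(i,j)\mapsto(j,\gamma^i)$. Thus $P$ is a 2-fibration.

Consider the fence $2\xleftarrow{a}1\xrightarrow{a}2$ with $p=q=ak$. Lift it by $\bar a_1=e$, $\bar b_1=et$ and $\bar p=e\bar k$. Take the object of $\bar Z$ with $\bar k_1=\bar k$, $\bar q=e\bar k$ and identity 2-cells $\bar\varphi_i$. Since $e(1,0)=0$, this object has an automorphism with $\bar\gamma_1=(1,0)$. Its holonomy is

$$(et)(1,0)=1\neq0\in\mathrm{Aut}(e\bar k).$$

By Lemma 4.3 and Proposition 4.4, $\mathcal P$ is not weakly equivalent to $\int F$ for any strict $F$. Hence $\int^+\colon\mathrm{Str}_{\mathcal C}\to2\mathrm{Cat}^+_{/\mathcal C}$ is not essentially surjective on homotopy categories.

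**Remark 4.6.** The argument in [BNSTTV, §5.4] uses that the unit map, which passes through the localization of $\mathcal P$ at its marked cells, imposes no new relations on 2-cells. This is the step that fails.

In the example, $e$ and $\bar k$ become equivalences in the localization. The relation $e(1,0)=0$ then kills $(1,0)$, and hence kills $(et)(1,0)$. This last cell is the whiskering by $e\bar k$ of the generator of $\mathrm{Aut}(1_0)$, so that generator is killed too. The unit is therefore not locally faithful.

## 5. Strictification

In this section we show that holonomy is the only obstruction to strictness, and that every loop in a fence category is detected by some 2-fibration. Both facts follow from a description of free Gray-functors.

### 5.1. Free Gray-functors

A *system of generators* $\mathbf g$ consists of two sets of symbols. The symbols $x$ of the first set each have an associated object $u_x\in\mathcal C$. The symbols of the second have the form $g\colon a^*x\to b^*y$, where $a\colon v\to u_x$ and $b\colon v\to u_y$. A chain $g_1,\dots,g_n$ of such symbols from $x$ to $y$, together with $p\colon w\to u_x$ and $q\colon w\to u_y$, determines a fence.

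**Construction 5.1.** Define $X_{\mathbf g}\in\mathrm{Gr}_{\mathcal C}$ as follows. The objects of $X_{\mathbf g}(w)$ are the pairs $(p\colon w\to u_x,\ x)$. The hom-category from $(p,x)$ to $(q,y)$ is

$$\coprod_{\text{chains from }x\text{ to }y}\Pi Z.$$

Composition concatenates chains and the lists $(k_i)$ and $(\gamma_i)$, and vertically composes the two adjacent 2-cells $\varphi$. It is defined on fence categories, and passes to fundamental groupoids because $\Pi$ preserves products.

The 2-functor $f^*$ precomposes all data with $f$. For $\alpha\colon f\Rightarrow f'$, the component $\alpha^*_{(p,x)}$ is the 1-cell $p\alpha$ of length zero. The naturality cell of $\alpha^*$ at $(k,\varphi)$ is the morphism $(k_i\alpha)_i$, which satisfies (4.1) by interchange in $\mathcal C$.

Morphisms in a fence category with given source and target are determined by their components. So pseudonaturality and (2.2) can be checked componentwise, where they are the 2-category axioms of $\mathcal C$. The last equation of (2.2) holds because fence categories of length zero are discrete.

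An interpretation of the symbols of $\mathbf g$ in a Gray-functor $F$ labels all these fences. The transport functors then assemble into a morphism

$$T\colon X_{\mathbf g}\to F.$$

Indeed, (4.2) respects concatenation, $f^*$ and the components of $\alpha^*$. Compatibility with the naturality cells of $\alpha^*$ can be checked on the generating 1-cells $\varphi^*$ and $k^*g$. There it reads $\alpha^*_{\varphi^*}=1$ and $\alpha^*_{k^*g}=(k\alpha)^*_g$, both of which hold by (2.2). For the tautological interpretation in $X_{\mathbf g}$, the morphism $T$ is the identity.

**Lemma 5.2.** *Let $X\in\mathrm{Gr}_{\mathcal C}$ be a cell complex on the generating cofibrations. There is an interpretation of some system $\mathbf g$ in $X$ for which $T\colon X_{\mathbf g}\to X$ is levelwise bijective on objects and 1-cells.*

*Proof.* Let $\mathcal U$ be the category of structures consisting of categories $Sc$, functors $f^*$ and arrows $\alpha^*_y$. We require preservation of identities and the first three equations of (2.2), but no naturality of $\alpha^*$.

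Discarding 2-cells gives a functor $U\colon\mathrm{Gr}_{\mathcal C}\to\mathcal U$. It has a right adjoint, which inserts a unique 2-cell between any two parallel arrows. The last equation of (2.2) holds in the result, because the source and target of $\alpha^*_{\beta^*_z}$ agree by interchange in $\mathcal C$. Thus $U$ preserves colimits.

By this adjunction, $U$ sends the first type of generating cofibration to the free adjunction of an object. It sends the second type to the free adjunction of an arrow, and the other two types to isomorphisms.

On the other hand, $UX_{\mathbf g}$ is free on $\mathbf g$. Indeed, formula (4.2) is the unique extension of an interpretation to a morphism of $\mathcal U$. Every object of $UX_{\mathbf g}$ has the form $p^*x$, so freely adjoining an arrow amounts to adding a symbol to $\mathbf g$. The claim follows by transfinite induction on the cells. ∎

### 5.2. The essential image

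**Proposition 5.3.** *If $X$ is a cell complex and $\int X$ has trivial holonomy, then the unit $X\to X^{\mathrm s}$ is a levelwise trivial fibration.*

*Proof.* Take $T\colon X_{\mathbf g}\to X$ as in Lemma 5.2, and let $N$ be the collection of 2-cells in its image. Since $T$ is bijective on objects and 1-cells, $N$ has the following properties.

- It is a wide subgroupoid of each hom-category.
- It is closed under horizontal composition and under each $f^*$.
- It contains every naturality cell $\alpha^*_v$.

Two parallel members of $N$ come from parallel arrows of a single groupoid $\Pi Z$. By Proposition 4.4, they are equal.

Define $X/N$ to have the objects of $X$. Its 1-cells are the $N$-isomorphism classes of 1-cells. Its 2-cells are the 2-cells of $X$ modulo composition on both sides with members of $N$. They are composed vertically by inserting the unique member of $N$ between the relevant representatives.

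By the closure properties, horizontal composition, $f^*$ and $\alpha^*$ descend to $X/N$. The naturality cells become identities, so $X/N$ is a strict 2-functor. Each class of 2-cells has exactly one representative with prescribed source and target in the appropriate classes of 1-cells. Hence $X\to X/N$ is a levelwise trivial fibration.

Finally, a morphism from $X$ to a strict 2-functor commutes with transport, and so sends $N$ to identities. It therefore factors uniquely through $X/N$. Thus $X/N=X^{\mathrm s}$. ∎

*Proof of Theorem 2.* The Quillen adjunction between $\mathrm{Gr}_{\mathcal C}$ and $\mathrm{Str}_{\mathcal C}$ induces an adjunction of underlying $(\infty,1)$-categories [MG16].

Let $G$ be strict, and choose a weak equivalence $X\to G$ from a cell complex of $\mathrm{Gr}_{\mathcal C}$. By Lemma 4.3 and Proposition 4.4, $\int X$ has trivial holonomy. By Proposition 5.3 and two-out-of-three, the derived counit $X^{\mathrm s}\to G$ is a weak equivalence. So the inclusion induces a fully faithful right adjoint. Composing with the equivalence of Theorem 1 proves the first assertion.

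Every 2-fibration in the essential image has trivial holonomy, by Lemma 4.3 and Proposition 4.4. Conversely, let $\mathcal P$ have trivial holonomy. By Theorem 1, $\mathcal P\simeq\int X$ for a cell complex $X$. Proposition 5.3 then gives $\mathcal P\simeq\int X^{\mathrm s}$.

It follows that (1) and (2) are both equivalent to the assertion that every 2-fibration has trivial holonomy. Condition (3) says that parallel arrows in each $\Pi Z$ are equal, so it implies this assertion.

For the converse, fix a fence. Let $\mathbf g$ consist of distinct symbols $x_0,\dots,x_n$ and symbols $g_i\colon a_i^*x_{i-1}\to b_i^*x_i$. The transport functor of the tautological labelling in $X_{\mathbf g}$ is the inclusion of $\Pi Z$ as a summand of a hom-category. If $\int X_{\mathbf g}$ has trivial holonomy, then parallel arrows of $\Pi Z$ must therefore be equal. ∎

### 5.3. Examples

For $a\colon v\to u$, write $a_*\colon\mathcal C(w,v)\to\mathcal C(w,u)$ for postcomposition.

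**Corollary 5.4.**

(a) *Condition (3) holds if every component of every comma category $a_*\downarrow p$ has a terminal object. In particular, it holds if $\mathcal C$ is a 1-category, or if every $a_*$ has a right adjoint.*

(b) *If all 2-cells of $\mathcal C$ are invertible, then (3) holds if and only if every $a_*$ is faithful.*

(c) *If $\mathcal C$ has an object $u$ such that every $\mathcal C(w,u)$ is terminal, then (3) forces every component of every hom-category to be simply connected.*

*Proof.* (a) We show by induction on the length that every component of $Z$ is contractible. This is clear in length zero. In positive length, projection to $(k_1,\varphi_0)$ is a split opfibration $Z\to(a_1)_*\downarrow p$. Its fibres are fence categories of length $n-1$, with $p$ replaced by $b_1k_1$. Over each component of the base, the inclusion of the fibre over the terminal object has a left adjoint. It is therefore a homotopy equivalence.

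(b) If $a_*$ is faithful, then $a_*\downarrow p$ is a groupoid with trivial automorphism groups, and (a) applies. Otherwise there is an automorphism $\gamma\ne1$ of some $k$ with $a\gamma=1$. It gives a nontrivial automorphism in the fence category with $a_1=b_1=a$ and $p=q=ak$. That category is a groupoid, so it has a component which is not simply connected.

(c) The fence $u\leftarrow v\to u$ has fence category $\mathcal C(w,v)$. ∎

Part (c) applies to small models of the 2-categories of finite groupoids, finite categories and finite posets. Take $w$ to be a point, and $v$ to be $B(\mathbb Z/2)$ or the four-element poset whose nerve is a circle. Condition (3) fails in each case.

## 6. Quillen equivalences

We finish by lifting Theorem 1 to model categories. The functor $\Gamma$ need not be right Quillen, because $\mathcal Y_c$ need not be cofibrant. We therefore replace $\mathcal Y_c$ by $\mathrm{st}\,\mathcal Y_c$, and enlarge the indexing category to match.

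### 6.1. Change of indexing category

**Lemma 6.1.** *Let $\rho\colon\mathcal D'\to\mathcal D$ be a Gray-functor between small Gray-categories which is the identity on objects and locally a biequivalence. Then $\rho^*\colon\mathrm{Gray}[\mathcal D]\to\mathrm{Gray}[\mathcal D']$ is a right Quillen equivalence.*

*Proof.* The functor $\rho^*$ creates fibrations and weak equivalences, and preserves colimits. It suffices to show that the unit $X\to\rho^*\rho_!X$ is a weak equivalence for every cell complex $X$. On $\mathcal D'(c,-)\otimes\mathcal A$, the unit is $\rho\otimes\mathcal A$, which is a weak equivalence.

Let $i$ be a generating cofibration other than $\emptyset\to[0]$. We claim that $\mathcal E\otimes i$ is a cofibration for every 2-category $\mathcal E$. Indeed, for a trivial fibration $H$, the 2-functor $[\mathcal E,H]$ is locally a surjective equivalence. To see this, lift the components of a pseudonatural transformation; its naturality cells, and all modifications, then lift uniquely. So $[\mathcal E,H]$ has the right lifting property against $i$, which proves the claim.

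Now argue by induction on the cells. For $\emptyset\to[0]$, use stability of biequivalences under coproducts. For the other cells, use the claim and the gluing lemma in the left proper model category $2\mathrm{Cat}$. At limit stages, use stability under filtered colimits. ∎

### 6.2. The right Quillen functor

*Proof of Theorem 3.* Put $\mathcal W_c=\mathrm{st}\,\mathcal Y_c$, with its cartesian marking and its projection $\pi_c\colon\mathcal W_c\to\mathcal Y_c$. We first record three properties of $\mathcal K(\mathcal W_c,-)$.

- It has a left adjoint. This sends $\mathcal A$ to $\mathcal A\otimes\mathcal W_c$, with the marking generated by the copies of $\mathcal W_c$.
- It preserves trivial fibrations. A marked trivial fibration $H$ is an underlying trivial fibration that reflects markings. Hence $\mathcal K(\mathcal W_c,H)$ is a pullback of $[\mathcal W_c,H]$, and $\mathcal W_c$ is cofibrant.
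- It preserves fibrations between fibrant objects. Without the marking condition, the induced map is again a pullback of the fibration $[\mathcal W_c,H]$. Restricting to cartesian 2-functors still gives a fibration, because they are closed under vertical pseudonatural equivalence.

Define $\widetilde{\mathcal C}$ to have the objects of $\mathcal C$, and hom-2-categories

$$\widetilde{\mathcal C}(c,d)=\mathcal C^{\mathrm{co}}(c,d)\times_{\mathcal K(\mathcal W_c,\mathcal Y_d)}\mathcal K(\mathcal W_c,\mathcal W_d).$$

Composition is componentwise, as in an enriched arrow category. The projections give Gray-functors $\rho\colon\widetilde{\mathcal C}\to\mathcal C^{\mathrm{co}}$ and $\mathcal W\colon\widetilde{\mathcal C}\to\mathcal K$, and $\pi\colon\mathcal W\Rightarrow\mathcal Y\rho$ is Gray-natural. Locally $\rho$ is a pullback of $\mathcal K(\mathcal W_c,\pi_d)$, and hence a trivial fibration. By Lemma 6.1, $\rho^*$ is a right Quillen equivalence.

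Put $\widetilde\Gamma\mathcal P=\mathcal K(\mathcal W_{(-)},\mathcal P)$. By the first property, $\widetilde\Gamma$ is an accessible, limit-preserving functor between locally presentable categories, so it has a left adjoint. A right adjoint that preserves trivial fibrations and fibrations between fibrant objects is right Quillen [Dug01, Corollary A.2]. Thus $\widetilde\Gamma$ is right Quillen.

Consider the natural composite

$$\textstyle\rho^*F\xrightarrow{\ \rho^*\eta\ }\rho^*\Gamma\int F\xrightarrow{\ \pi^*\ }\widetilde\Gamma\int^+F.$$

At each $c$ it is a section of $\mathrm{ev}\colon\mathcal K(\mathcal W_c,\int F)\to Fc$. By Lemma 3.3 it is therefore a biequivalence. The functor $\int^+$ takes fibrant values, and both $\int^+$ and $\rho^*$ induce equivalences of homotopy categories. Hence so does the right derived functor of $\widetilde\Gamma$, and $\widetilde\Gamma$ is a Quillen equivalence.

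The assertion about the inclusion of $\mathrm{Str}_{\mathcal C}$ follows from Theorems 1 and 2. If $\mathcal C$ is a 1-category, then $\mathrm{Gr}_{\mathcal C}=\mathrm{Str}_{\mathcal C}$, and $c\mapsto\mathcal W_c$ is already a functor on $\mathcal C$. The same proof then applies with $\widetilde{\mathcal C}=\mathcal C$. ∎

### 6.3. The direction of the adjunction

The Quillen equivalence cannot in general be arranged in the direction of [MS24], even over a point.

**Proposition 6.2.** *For $\mathcal C=[0]$, there is no right Quillen functor $2\mathrm{Cat}\to2\mathrm{Cat}^+$ whose derived functor is isomorphic to that of $\int^+$.*

*Proof.* Suppose there is one, with left adjoint $L$. The derived functor of $L$ is inverse to $\int^+$, so it takes the underlying 2-category of a fibrant replacement.

Let $[1]^\flat$ and $[1]^\sharp$ denote the arrow with its minimal and maximal markings. Both are cofibrant, and $[1]^\flat$ is fibrant. The map $[1]^\flat\to[1]^\sharp$ is an epimorphism and a cofibration, so the same holds for its image $j\colon\mathcal A\to\mathcal B$ under $L$. The marked arrow becomes an equivalence in a fibrant replacement. Hence $\mathcal A\simeq[1]$ has objects $x,y$ with no 1-cell $y\to x$, while $\mathcal B$ has a 1-cell $jy\to jx$.

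Pass to underlying categories $A$ and $B$. This operation is a left adjoint, so $A\to B$ is still an epimorphism. Since $j$ is a cofibration, $B$ is a retract under $A$ of a category $B'$ obtained by freely adjoining objects and arrows to $A$.

Counting adjoined arrows gives a functor $B\to B'\to B\mathbb N$. It vanishes on $A$, and so vanishes identically. The arrow $jy\to jx$ therefore maps to an arrow $y\to x$ of $A$, which is a contradiction. ∎
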